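# A short proof that no Steiner 6-design is block-transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber proved that no group acts block-transitively on a non-trivial Steiner 6-design, except possibly certain groups $P\Gamma L(2,2^e)$ and $P\Gamma L(2,3^e)$. Starting from his theorem, Wang, Huang and Liu recently removed the exceptions. We give a short proof of the complete result that uses neither theorem. Its only external input is the list of finite 3-homogeneous groups. One double count, over subgroups of order 3, handles all groups between $PSL(2,q)$ and $P\Gamma L(2,q)$ for all $q$ at once.

## 1. Introduction

A *Steiner 6-design* consists of a set $X$ of $v$ points and a family of $k$-subsets of $X$, called *blocks*, such that every 6-subset of $X$ lies in exactly one block. It is *non-trivial* if $6<k<v$. An *automorphism* is a permutation of $X$ that maps blocks to blocks.

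**Theorem.** *No group of automorphisms of a non-trivial Steiner 6-design is transitive on the blocks.*

### Previous results

Cameron and Praeger [3] conjectured in 1993 that there is no non-trivial block-transitive $6$-$(v,k,\lambda)$ design. The Theorem is the case $\lambda=1$.

Huber [5, Main Theorem] proved the Theorem except possibly for the groups $P\Gamma L(2,p^e)$ with $p\in\{2,3\}$ and $e$ an odd prime power. He goes through seven families of 3-homogeneous groups, and most of the work concerns $PSL(2,q)\le G\le P\Gamma L(2,q)$ with $q=p^e$. There the argument branches on whether $G=PSL(2,q)$, on whether $p>3$, $p=2$ or $p=3$, on which field automorphisms fix a block, and on the prime divisors of $e$. In two of the branches, the block sizes $k<21$ are left to a check by hand.

Wang, Huang and Liu [9] obtained the full Theorem in November 2026. They take Huber's theorem as given. For the remaining groups, they compare the number of blocks fixed by an involution with the order of its centralizer. This gives $e<13$, and they then examine ten values of $q$.

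### What is new

The contribution of this note is the proof. It gives Huber's theorem without its exceptions, and so replaces the arguments of both [5] and [9].

The main step is equation (5) below, which comes from counting the blocks fixed by subgroups of order 3 in $PGL(2,q)$. It does not involve $|G|$, the characteristic, field automorphisms or centralizers. Roughly, it says that $k^4\approx 2cv^2$ for a positive integer $c$, whereas $v$ is at least about $k^2$ in any Steiner 6-design. What remains is to test whether four explicit numbers have the form $x(x+1)$. The same count with subgroups of order 2 treats all the affine groups together.

### The one result we quote

A permutation group is *3-homogeneous* if it is transitive on 3-subsets. Like the earlier proofs, ours uses the standard list of these groups, which depends on the classification of finite simple groups. It combines the list of 3-transitive groups (see [2] and [4, Chapter 7]) with Kantor's theorem [6] on 3-homogeneous groups that are not 3-transitive. We need only the following coarse form.

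**Classification.** *If $G$ is a 3-homogeneous permutation group of finite degree $v\ge 14$, then one of the following holds.*

1. *$G$ contains the alternating group $A_v$.*
2. *$v\in\{22,23,24\}$ and $G$ is $M_{22}$, $\mathrm{Aut}(M_{22})$, $M_{23}$ or $M_{24}$. In particular, $|G|$ divides $|M_{24}|=2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$.*
3. *$v=2^d$ and $G$ has an elementary abelian normal subgroup that acts regularly.*
4. *$v=q+1$ for a prime power $q$, and $PSL(2,q)\le G\le P\Gamma L(2,q)$, acting on the projective line.*

Every fact about designs that we use is proved below.

## 2. Three counting lemmas

From now on, suppose that $G$ is a block-transitive group of automorphisms of a non-trivial Steiner 6-design.

Let $0\le s\le6$. Counting the 6-sets that contain a given $s$-set shows that this set lies in exactly $\binom{v-s}{6-s}/\binom{k-s}{6-s}$ blocks. In particular, the number of blocks is
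$$b=\binom v6\Big/\binom k6,$$
and each 5-set lies in $(v-5)/(k-5)$ blocks.

The bounds in the first lemma are due to Cameron [1] and Tits [8], respectively.

**Lemma 1.** *We have $v-5\ge(k-4)(k-5)$ and $v\ge7(k-5)$.*

*Proof.* Two distinct blocks share at most five points. Choose a block $B$ and a point $\alpha\notin B$.

Fix a 4-set $S\subset B$. For each $\beta\in B\setminus S$, the block through $S\cup\{\alpha,\beta\}$ meets $B$ exactly in $S\cup\{\beta\}$. So at least $k-4$ blocks contain the 5-set $S\cup\{\alpha\}$. This is the first bound.

Now let $U$ consist of $\alpha$ and six points of $B$. No block contains $U$, so the seven 6-subsets of $U$ lie in seven distinct blocks. Any two of these share five points of $U$, and hence no point outside $U$. Therefore $v\ge7+7(k-6)$. ∎

We record two consequences:
$$v\ge 2k\ge14,\qquad 2(v-5)\ge(k-1)(k-4).\tag{1}$$
The first follows from $v\ge7(k-5)$ and $k\ge7$. The second follows from $v\ge7(k-5)$ when $k=7,8$, and from $v-5\ge(k-4)(k-5)$ when $k\ge9$.

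The next lemma is due to Cameron and Praeger [3, Theorem 2.1]. Our proof is a direct form of the rank argument of Ray-Chaudhuri and Wilson [7] on which theirs rests.

**Lemma 2.** *$G$ is 3-homogeneous on $X$.*

*Proof.* Let $\mathcal O$ be an orbit of $G$ on 3-sets. Every block contains the same number $a$ of members of $\mathcal O$. For 3-sets $T$ and subsets $Y\subseteq X$, put
$$f(T)=\mathbf 1_{\mathcal O}(T)-a\Big/\binom k3,\qquad F(Y)=\sum_{T\subseteq Y,\ |T|=3}f(T).$$
Then $F$ vanishes on every block.

A set of $s\le6$ points lies in the same proportion of the blocks as of all $k$-sets, namely $\binom ks/\binom vs$. Since
$$F(Y)^2=\sum_{T\cup T'\subseteq Y}f(T)f(T')$$
and $|T\cup T'|\le6$, the mean of $F^2$ over all $k$-sets equals its mean over the blocks, which is $0$. So $F$ vanishes on all $k$-sets.

If $|Y|\ge k$, summing $F$ over the $k$-subsets of $Y$ gives $\binom{|Y|-3}{k-3}F(Y)$, so $F(Y)=0$ too. As $v-3\ge k$, inclusion–exclusion now gives
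$$f(T)=\sum_{S\subseteq T}(-1)^{|S|}F(X\setminus S)=0$$
for every 3-set $T$. Thus $\mathbf 1_{\mathcal O}$ is constant, and $\mathcal O$ contains every 3-set. ∎

The third lemma is our main tool. It starts from the familiar observation, also used in [5], that an automorphism preserving a 6-set preserves the block through it. For $p=2$, the count (3) of fixed blocks appears in [9, Lemma 2.9].

**Lemma 3.** *Let $p\in\{2,3\}$. Let $\mathcal P$ be a non-empty set of subgroups of $G$ of order $p$, closed under conjugation in $G$, each of which fixes fewer than $p$ points. Then every block is fixed by the same number $c\ge1$ of members of $\mathcal P$, and*
$$c\,\frac{\binom v6}{\binom k6}=|\mathcal P|\,\frac{\binom{\lfloor v/p\rfloor}{6/p}}{\binom{\lfloor k/p\rfloor}{6/p}}.\tag{2}$$

*Proof.* Let $P\in\mathcal P$. Since $P$ fixes fewer than $p$ points, a $P$-invariant set of $n$ points contains exactly $\lfloor n/p\rfloor$ orbits of length $p$. The union of any $6/p$ orbits of length $p$ is a $P$-invariant 6-set, so the unique block containing it is fixed by $P$. There are $\binom{\lfloor v/p\rfloor}{6/p}$ such unions, and each block fixed by $P$ contains exactly $\binom{\lfloor k/p\rfloor}{6/p}$ of them. Hence the number of blocks fixed by $P$ is
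$$\binom{\lfloor v/p\rfloor}{6/p}\Big/\binom{\lfloor k/p\rfloor}{6/p}>0.\tag{3}$$

Because $G$ is block-transitive and $\mathcal P$ is closed under conjugation, the number $c$ does not depend on the block. Counting the pairs $(P,B)$ in which $P\in\mathcal P$ fixes the block $B$ gives (2), and shows that $c\ge1$. ∎

## 3. Proof of the Theorem

By Lemma 2 and (1), the Classification applies to $G$. We rule out its four cases in turn.

### Case 1: alternating and symmetric groups

Here $G$ is transitive on $k$-sets, so every $k$-set is a block. Then two distinct blocks share $k-1\ge6$ points, which is impossible.

### Case 2: Mathieu groups

Here $22\le v\le24$, and $k\le12$ by (1). So the prime 19 divides $\binom v6$ but not $\binom k6$, and therefore divides $b$. But $b$ divides $|G|$ by block-transitivity, and $19\nmid|G|$.

### Case 3: affine groups

Apply Lemma 3 to the $v-1$ subgroups of order 2 in the regular normal subgroup. Each fixes a block but no point, so $k$ is even. After cancellation, (2) becomes
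$$c\,(v-3)(v-5)=(k-1)(k-3)(k-5).$$
This is impossible, because (1) gives
$$(v-3)(v-5)>2(k-3)(v-5)\ge(k-1)(k-3)(k-4).$$

### Case 4: groups on the projective line

For an integer $n\ge3$, let $\varphi(n)$ be the product of the two numbers among $n,n-1,n-2$ that are not divisible by 3. Then $n(n-1)(n-2)=3\lfloor n/3\rfloor\,\varphi(n)$. Hence, for $n\ge6$,
$$\binom n3=\frac12\Big\lfloor \frac n3\Big\rfloor\varphi(n),\qquad \binom n6=\frac1{40}\binom{\lfloor n/3\rfloor}{2}\varphi(n)\,\varphi(n-3).\tag{4}$$

**The count.** Let $\mathcal P$ be the set of all subgroups of order 3 in $PGL(2,q)$. They all lie in $G$, because $PSL(2,q)$ has index at most 2 in $PGL(2,q)$. The set $\mathcal P$ is closed under conjugation in $G$, because $PGL(2,q)$ is normal in $P\Gamma L(2,q)$.

The group $PGL(2,q)$ is sharply 3-transitive. So each member of $\mathcal P$ fixes at most two points, and each 3-set is an orbit of exactly one member of $\mathcal P$. Therefore
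$$|\mathcal P|=\binom v3\Big/\Big\lfloor \frac v3\Big\rfloor=\frac{\varphi(v)}2 .$$
Substituting this and (4) into (2), with $p=3$, we obtain
$$\boxed{\,2c\,\varphi(v-3)=\varphi(k)\,\varphi(k-3)\,}\tag{5}$$
for a positive integer $c$.

**The integer $c$ equals 1.** The number $\varphi(n)$ takes one of two forms.

- If $n\equiv1\pmod3$, then $\varphi(n)=(n-1)^2-1\equiv-1\pmod9$.
- Otherwise $\varphi(n)=z(z+1)$ with $z\in\{n-2,n-1\}$ and $z\equiv1\pmod3$. In this case $\varphi(n)\equiv2\pmod9$.

In both cases $\varphi(n)\equiv2\pmod 3$, so (5) gives $c\equiv1\pmod3$. Also $k(k-3)<2(k-1)(k-4)$ for $k\ge7$, so (1) yields
$$\varphi(k)\varphi(k-3)\le k(k-1)(k-3)(k-4)<2(k-1)^2(k-4)^2\le8(v-5)^2<8\,\varphi(v-3).$$
Hence $c<4$, and so $c=1$.

**The contradiction.** Modulo 9, the left side of (5) is now $-2$ or $4$. The right side is $1$ or $4$, since $\varphi(k)$ and $\varphi(k-3)$ have the same form. So both sides are $4$ modulo 9, and all three values of $\varphi$ have the second form. That is,
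$$2x(x+1)=y(y+1)(y+3)(y+4),\tag{6}$$
where $x\in\{v-5,v-4\}$, $y\in\{k-5,k-4\}$ and $y\equiv1\pmod3$.

Since $k\ge7$, we have $y\ge4$. By Lemma 1, $x\ge(k-4)(k-5)\ge y(y-1)$. If $y\ge16$, then (6) would give
$$2<\frac{y+1}{y}\cdot\frac{y+3}{y-1}\cdot\frac{y+4}{y-1}\le\frac{17}{16}\cdot\frac{19}{15}\cdot\frac{20}{15}<2.$$
So $y$ is $4$, $7$, $10$ or $13$, and $x(x+1)$ is $560$, $3080$, $10010$ or $24752$, respectively. But
$$23\cdot24<560<24\cdot25,\qquad 99\cdot100<10010<100\cdot101,\qquad156\cdot157<24752<157\cdot158.$$
This leaves only $3080=55\cdot56$. Thus $y=7$ and $x=55$, so $k\in\{11,12\}$ and $v\in\{59,60\}$. Since $v-1$ is a prime power, $v=60$. The number $(v-5)/(k-5)$ of blocks through five points is then $55/6$ or $55/7$, which is not an integer.

All four cases are impossible, and the Theorem is proved. ∎
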